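\documentclass[12pt,leqno]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{\indent\sc Theorem}
\newtheorem{lemma}{\indent\sc Lemma}
\newtheorem{corollary}[lemma]{\indent\sc Corollary}

\begin{document}

\title{Optimal radial estimates of transition densities\\ for arbitrary L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every L\'evy process in $\Rd$ we estimate from both sides the supremum of the transition density outside a ball, or outside any symmetric convex set. The bounds agree up to absolute constants in value, time and space. Under an on-diagonal condition we express the estimate through the L\'evy measure, with no change of time. We also find the exact range of dilations in a Gaussian version of the upper bound of Kaleta and Sztonyk.
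\end{abstract}

\section{Introduction}

Let $\{X_t,\,t\ge0\}$ be a L\'evy process in $\Rd$ and let $P_t$ be the law of $X_t$. Writing $\hat\mu(\xi)=\int e^{i\xi\cdot y}\mu(dy)$, we have $\hat P_t=e^{-t\Phi}$, where
$$
\Phi(\xi)=\xi\cdot A\xi-i\xi\cdot b+\int\big(1-e^{i\xi\cdot y}+i\xi\cdot y\,\ind_{|y|<1}\big)\,\nu(dy).
$$
Here $A$ is a symmetric nonnegative definite matrix, $b\in\Rd$ and $\nu$ is a L\'evy measure. The density of $P_t$, if there is one, is denoted by $p_t$. Balls $B(x,r)$ are open. For $r>0$ put $\bar\nu_r=\ind_{|y|\ge r}\,\nu$,
$$
\Psi(r)=\sup_{|\xi|\le r}\Re\Phi(\xi),\qquad H(r)=\frac{\|A\|}{r^2}+\int 1\wedge\frac{|y|^2}{r^2}\,\nu(dy),
$$
and $b_r=b+\int y(\ind_{|y|<r}-\ind_{|y|<1})\,\nu(dy)$. If $A\ne0$ or $\nu(\Rd)=\infty$, then $\Psi$ is unbounded and we define $h=h(t)=1/\sup\{r:\Psi(r)=1/t\}$. This is assumed whenever $h$ appears.

The densities of rotation invariant stable processes were estimated in \cite{BG}. For other stable processes the rate of decay depends on how much mass $\nu$ puts on small balls \cite{PT,BS,W}. K.~Kaleta and P.~Sztonyk \cite[Theorem 1]{KS} extended this principle to a large class of processes with $A=0$. They assume that for some $\gamma\in[0,d]$ and a nonincreasing function $f$,
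\begin{gather}
\nu(D)\le M_1f(\dist(0,D))(\diam D)^\gamma\quad\text{for Borel sets } D,\label{A1}\\
\int_{|y|>r}f\big(s\vee|y|-|y|/2\big)\,\nu(dy)\le M_2f(s)\Psi(1/r),\quad s,r>0,\label{A2}\\
\int e^{-t\Re\Phi(\xi)}|\xi|\,d\xi\le M_3h^{-d-1},\label{A3}
\end{gather}
and they conclude that
\begin{equation}\label{KS}
p_t(x+tb_h)\le Ch^{-d}\min\Big\{1,\ th^\gamma f(|x|/4)+e^{-c\frac{|x|}h\log(1+c\frac{|x|}h)}\Big\}.
\end{equation}

Under a stronger convolution condition the rate $f(|x|)$ was reached in \cite{KS2}, for small $t$ and large $x$. Lighter tails were treated in \cite{Sz}, and strongly nonsymmetric measures in \cite{GS2}. Pointwise two-sided estimates are known for various regular radial jump densities, see e.g.\ \cite{CKK,BGR,KS2}. V.~Knopova and R.~Schilling \cite{KSch} obtained upper bounds for symmetric processes with exponential moments by shifting the contour in the inversion formula. Under isotropy and scaling conditions on $\Phi$, the compound kernel estimates of \cite{KK,Kn} bound $p_t$ from both sides, for small $t$, by series of convolutions. The radial bounds derived from them there need further assumptions on $\nu$. For tail probabilities the picture is more complete. M.~Hahn and M.~Klass \cite{HK} showed that the tail of any i.i.d.\ sum is described by one large summand together with the exponential bound for the truncated sum; see also \cite{HM}.

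Our aim is a result of the same generality for densities. Inequality \eqref{KS} gives one radial majorant of $p_t$. We estimate the least such majorant from both sides, first with none of the assumptions \eqref{A1}--\eqref{A3}.

For a finite measure $\mu$ let $\|\mu\|_\infty$ be the essential supremum of its density, and $\infty$ if there is no density. Let $K=-K$ be a nonempty open convex set, and let $K^\circ=\{u:|u\cdot y|\le1\text{ for all }y\in K\}$. Put
$$
p_t^*(K)=\|\ind_{K^c}P_t\|_\infty,\qquad \nu_K=\ind_{K^c}\nu,\qquad \Phi_K=\Phi+\hat\nu_K .
$$
Thus $\Phi_K$ is the exponent of the process killed at its first jump belonging to $K^c$. For $\xi\in\Rd$ and $u\in K^\circ$ the function $z\mapsto\Phi_K(\xi+zu)$ extends to an entire function. With $\inf\emptyset=\infty$ we define
$$
\rho_t(\xi,u)=\inf\big\{|z|:\ z\in\mathbb C,\ t\,|\partial_z\Phi_K(\xi+zu)|\ge1\big\}.
$$
Finally, let $a=40000$ and
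$$
U_t(K)=\frac{t\,\|\nu_K*P_t\|_\infty}{1+t\nu(K^c)}+\sup_{u\in K^\circ}\frac1{(2\pi)^d}\int_\Rd e^{-a\,(t\Re\Phi_K(\xi)+\rho_t(\xi,u))}\,d\xi .
$$

\begin{theorem}\label{T1}
There is an absolute constant $C$ such that for every $d$, every L\'evy process in $\Rd$, every $t>0$ and every $K$ as above,
$$
C^{-1}\,U_t(16K)\le p_t^*(K)\le C\,U_{t/a}\big(K/(4a)\big).
$$
\end{theorem}

Infinite values are allowed. Since $b$ is arbitrary, $K$ may in effect be centred at any point. The first term of $U_t$ accounts for one long jump. It involves $P_t$, but only through a supremum over the whole space, and it never exceeds $t\|\nu_K\|_\infty$. The second term is a nonoscillatory integral which depends on the exponent alone.

The estimate becomes explicit in $\nu$ if, at the given time $t$,
\begin{equation}\label{F}
\int e^{-(1-\varepsilon)t\Re\Phi(\xi)}\,d\xi\le Mh^{-d}
\end{equation}
for some $\varepsilon\in(0,1)$ and $M>0$. This follows from \eqref{A3}, see Lemma \ref{L3}. It gives a continuous density $p_t\le Mh^{-d}$, whose least radial nonincreasing majorant about $tb_h$ is
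$$
\bar p_t(R)=\sup_{|x|\ge R}p_t(x+tb_h).
$$
Let $Q(\mu)=\sup_x\mu(B(x,h))$ be the concentration function at scale $h$. Put $\kappa=8(1+2d)$ and
$$
N=N(t,R)=\inf\{n\in\mathbb N:\ tH(R/n)>\kappa n\},\qquad \mu_n=\frac{t}{2\kappa n}\,\bar\nu_{R/n},
$$
where $\mathbb N=\{1,2,\dots\}$. We set $E_t(R)=1$ for $R<h$, and
$$
E_t(R)=2^{-N}+\sup_{1\le n<N}Q(\mu_n^{*n}),\qquad R\ge h.
$$

\begin{theorem}\label{T2}
If \eqref{F} holds, then with $C=C(d,\varepsilon,M)$,
$$
C^{-1}h^{-d}E_t(CR)\le\bar p_t(R)\le Ch^{-d}E_t(R/C),\qquad R>0.
$$
\end{theorem}

No symmetry, absolute continuity or regularity of $\nu$ is required. If \eqref{F} holds at all times, then $Q(\mu_n^{*n})$ can be replaced by $Q(\mu_n)^n$, so that no convolutions remain (Corollary \ref{C}).

We have not optimized the dilations in Theorems \ref{T1} and \ref{T2}. In the setting of \eqref{KS} we can do so.

\begin{theorem}\label{T3}
Assume \eqref{A1}, \eqref{A2} and \eqref{F}, and let $0<\theta<1/2$. There are $c,C>0$, depending only on $d,\theta,\varepsilon,M,M_1,M_2$, such that for $x\ne0$,
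\begin{align*}
p_t(x+tb_h)&\le Ch^{-d}\min\big\{1,\ th^\gamma f(\theta|x|)+2^{-N(t,c|x|)}\big\}\\
&\le Ch^{-d}\min\big\{1,\ th^\gamma f(\theta|x|)+2^{-c^2|x|^2/h^2}\big\}.
\end{align*}
For $\theta=1/2$ both bounds fail, even for a symmetric pure jump process which satisfies \eqref{A1}--\eqref{A3} for all $t>0$.
\end{theorem}

So both terms of \eqref{KS} improve. By Theorem \ref{T2}, the term $2^{-N}$ is necessary, up to the value of $c$, for every process satisfying \eqref{F}.

Section \ref{S2} collects the properties of $\Phi$ that we need. The theorems are proved in Section \ref{S3}. The upper bounds use the contour shift of \cite{KSch,KK,Kn}, but our shift depends on the frequency. The lower bound in Theorem \ref{T1} comes from Cartan's minimum modulus estimate. Section \ref{S4} contains Corollary \ref{C} and the examples.

The letters $c,C$ denote positive constants which may change from line to line. They depend only on the parameters listed in the theorem under discussion.

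\section{Estimates of the characteristic exponent}\label{S2}

For every L\'evy process,
\begin{equation}\label{HP}
\kappa^{-1}H(r)\le\Psi(1/r)\le2H(r),\qquad r>0,
\end{equation}
by \cite[Lemma 4]{G}; see also \cite{GS1} and \cite[Proposition 1]{KS}. Hence
$$
1/2\le tH(h)\le\kappa .
$$
The function $H$ is nonincreasing, $r^2H(r)$ is nondecreasing, and $\bar\nu_r(\Rd)\le H(r)$. It follows that $N(t,R)$ is nondecreasing in $R$ and that
\begin{equation}\label{N}
N>(R/h)^2,\qquad \mu_n(\Rd)\le1/2\quad\text{for }n<N.
\end{equation}
Indeed, if $N<\infty$, then $R/N<h$, and so $\kappa N<tH(R/N)\le\kappa(Nh/R)^2$.

The exponent of the small jumps is the entire function
$$
\tilde\Phi_r(\zeta)=\zeta\cdot A\zeta+\int_{|y|<r}(1-e^{i\zeta\cdot y}+i\zeta\cdot y)\,\nu(dy),\qquad\zeta\in\mathbb C^d.
$$

\begin{lemma}\label{L1}
For $\xi\in\Rd$, a unit vector $\omega\in\Rd$ and complex $|z|\le1/r$,
$$
|\partial_z\tilde\Phi_r(\xi+z\omega)|\le2r\sqrt{H(r)\Re\Phi(\xi)}+6rH(r).
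$$
\end{lemma}

\begin{proof}
At $z=0$ the derivative is $2\omega\cdot A\xi-i\int_{|y|<r}(\omega\cdot y)(e^{i\xi\cdot y}-1)\nu(dy)$. By the Cauchy--Schwarz inequality its modulus is at most $(2r^2H(r))^{1/2}(2\Re\Phi(\xi))^{1/2}$. For $|z|\le1/r$ the second derivative is bounded by $6r^2H(r)$.
\end{proof}

\begin{lemma}\label{L2}
Let $u\in K^\circ$, $\psi(z)=t\Phi_K(\xi+zu)$ and $\sigma=2tu\cdot Au+t\int_K(u\cdot y)^2\nu(dy)$. Then $|\psi''(z)|\le\sigma e^{|\operatorname{Im}z|}$. For real $s,s'$ with $1/3\le|s-s'|\le1$ we have
$$
\sigma\le54\big(\Re\psi(s)+\Re\psi(s')\big).
$$
\end{lemma}

\begin{proof}
The first claim follows by differentiation, since $|u\cdot y|\le1$ on $K$. Let $q(\eta)=t\eta\cdot A\eta+t\int_K(1-\cos\eta\cdot y)\nu(dy)$. Then $q\le t\Re\Phi_K$ and $q(\eta-\eta')\le2q(\eta)+2q(\eta')$. As $1-\cos v\ge v^2/3$ for $|v|\le1$, we also have $q((s-s')u)\ge\sigma/27$.
\end{proof}

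\begin{lemma}\label{L3}
Condition \eqref{A3} implies \eqref{F} with $\varepsilon=1/(d+2)$ and $M=M(d,M_3)$.
\end{lemma}

\begin{proof}
Put $\ell=t\Re\Phi(\xi)$ and $w=h|\xi|$. If $e^{\varepsilon\ell}\le w$, then $e^{-(1-\varepsilon)\ell}\le we^{-\ell}$. Otherwise $e^{-(1-\varepsilon)\ell}\le1\wedge w^{-d-1}$. Now integrate over $\xi$.
\end{proof}

\section{Proofs of the theorems}\label{S3}

Let $P_t^K$ be the law of $X_t$ restricted to the event that no jump up to time $t$ belongs to $K^c$. Its Fourier transform is $e^{-t\Phi_K}$ and its mass is $e^{-t\nu(K^c)}$. We have
\begin{equation}\label{series}
P_t=\sum_{n\ge0}\pi_n,\qquad \pi_n=\frac{t^n}{n!}\,\nu_K^{*n}*P_t^K,\qquad t\nu_K*\pi_n=(n+1)\pi_{n+1}.
\end{equation}

\begin{lemma}\label{L4}
Let $0\ne u\in K^\circ$ and $\beta,\Lambda>0$. Put $\rho(\xi)=\inf\{|z|:t|\partial_z\Phi_K(\xi+zu)|\ge\beta\}$. Then
$$
\big\|\ind_{|u\cdot x|>\beta+2\Lambda}\,P_t^K\big\|_\infty\le\frac2{(2\pi)^d}\int e^{-t\Re\Phi_K(\xi)-\Lambda\rho(\xi)}\,d\xi .
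$$
\end{lemma}

\begin{proof}
The function $\rho$ is lower semicontinuous, hence measurable. Fix $\eta\perp u$. Let $m_\eta$ be the image of $e^{i\eta\cdot x}P_t^K(dx)$ under $x\mapsto u\cdot x$. Then $\hat m_\eta=e^{-\psi}$, where $\psi(z)=t\Phi_K(\eta+zu)$. For real $s$ the number $r(s)=\rho(\eta+su)$ is the distance from $s$ to the set $\{|\psi'|\ge\beta\}$. We claim that on $\{|v|>\beta+2\Lambda\}$ the measure $m_\eta$ has a density bounded in modulus by
$$
I(\eta)=\frac1\pi\int_\R e^{-\Re\psi(s)-\Lambda r(s)}\,ds .
$$

If $|\psi'|<\beta$ everywhere, then $\psi'$ is constant by Liouville's theorem. Since $e^{-\psi}$ is bounded on $\R$, the measure $m_\eta$ is then concentrated at a point of $(-\beta,\beta)$, and the claim holds.

Otherwise $r$ is finite and $1$-Lipschitz. For $\delta>0$ consider the Gaussian regularization of $m_\eta$,
$$
g_\delta(v)=\frac1{2\pi}\int_\R e^{-izv-\delta z^2-\psi(z)}\,dz,\qquad |v|>\beta+2\Lambda .
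$$
Move the contour to the curve $z(s)=s-\frac i2r(s)\operatorname{sgn}v$. On the segment from $s$ to $z(s)$ we have $|\psi(z)-\psi(s)|\le\beta r(s)/2$ and $\Re z^2\ge(s^2-r(0)^2)/2$. So the integrals over these segments tend to $0$ as $|s|\to\infty$. On the curve $|e^{-izv}|=e^{-|v|r(s)/2}$ and $|z'(s)|\le2$. Thus $|g_\delta(v)|\le e^{\delta r(0)^2/2}I(\eta)$, and the claim follows as $\delta\to0$.

Let $x'$ be the projection of $x$ on $u^\perp$. Take nonnegative test functions $\phi$ on $u^\perp$ and $\chi$ on $\{|v|>\beta+2\Lambda\}$. Fourier inversion for $\phi$ and the claim give
$$
\int\phi(x')\chi(u\cdot x)\,P_t^K(dx)\le(2\pi)^{1-d}\|\phi\|_1\|\chi\|_1\int_{u^\perp}I(\eta)\,d\eta .
$$
Since $\|\phi\|_1\|\chi\|_1=|u|\int\phi(x')\chi(u\cdot x)\,dx$ and $d\xi=|u|\,d\eta\,ds$, the lemma follows.
\end{proof}

For the converse we use the following form of Cartan's estimate \cite[Chapter I, Theorem 11]{L}. Let $\varphi$ be holomorphic for $|z|\le2eR$, with $\varphi(0)=1$ and $|\varphi|\le m$, and let $0<\eta\le3e/2$. Then $\log|\varphi(z)|\ge-(2+\log\frac{3e}{2\eta})\log m$ for all $|z|\le R$ outside a family of discs whose radii sum to at most $4\eta R$. Taking $\varphi=g(z_0+\cdot)/g(z_0)$, $R=8k$ and $\eta=1/128$, we obtain the next lemma.

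\begin{lemma}\label{L5}
Let $g$ be entire, $|g(z)|\le1$ for $|z|\le50k$, and $|z_0|\le4k$. Then $|g(z)|\ge|g(z_0)|^{10}$ for all $|z|\le4k$ outside a family of discs whose diameters sum to at most $k/2$.
\end{lemma}

The following lemma is the main step.

\begin{lemma}\label{L6}
Let $u\in K^\circ$ and $\mu=\ind_{|u\cdot x|>1/16}\,P_t^K$. With an absolute constant $c>0$, for all $\xi\in\Rd$,
$$
4|\hat\mu(\xi)|^2+\int_\R e^{-|s|}|\hat\mu(\xi+su)|^2\,ds\ge c\,e^{-a(t\Re\Phi_K(\xi)+\rho_t(\xi,u))}.
$$
\end{lemma}

\begin{proof}
We may assume that $\rho=\rho_t(\xi,u)$ is finite. Let $\psi$ and $\sigma$ be as in Lemma \ref{L2}. Put
$$
L=\Re\psi(0)\ge0,\qquad k=\lceil\rho+16(L+1)\rceil\ge16,\qquad\delta=e^{-1080k}.
$$
On the real line $F=e^{-\psi}$ is the sum of $F_2(s)=\hat\mu(\xi+su)$ and the entire function
$$
F_1(z)=\int_{|u\cdot x|\le1/16}e^{i(\xi+zu)\cdot x}P_t^K(dx).
$$
We have $|F_1(z)|\le e^{|z|/16}$, and $|F|,|F_1'|\le1$ on $\R$. We shall show that the inequalities
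\begin{equation}\label{contra}
|F_2(0)|<\tfrac12e^{-L},\qquad\int_{-k}^k|F_2(s)|^2\,ds<\delta^2
\end{equation}
cannot both hold. The left side in the lemma is then at least $e^{-2161k}$. This suffices, because $k\le16(L+\rho)+17$ and $16\cdot2161\le a$.

Assume \eqref{contra}. Then $|F_1(0)|\ge e^{-L}/2\ge e^{-k}$. The set $W=\{s\in[-k,k]:|F_2(s)|\le\delta\}$ has measure at least $2k-1$.

\emph{Step 1: a bound for $\sigma$.} Lemma \ref{L5} with $g=e^{-4k}F_1$ and $z_0=0$ gives
\begin{equation}\label{minmod}
|F_1(z)|\ge e^{-50k}\quad\text{for $|z|\le4k$ outside discs of total diameter at most $k/2$.}
\end{equation}
At the points of $W$ outside these discs $|F|\ge e^{-51k}$, that is, $\Re\psi\le51k$. These points form a set of measure at least $k$. Some unit interval meets this set in measure at least $1/2$, so two of its points are at a distance between $1/3$ and $1$. Lemma \ref{L2} yields $\sigma\le5508k\le e^k$.

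\emph{Step 2: a rough bound for $\psi'$.} Let $\tau=e^{-k}/2$. Since $|F_1(0)|\ge2\tau$ and $|F_1'|\le1$, we have $|\int_0^\tau F_1|\ge\tau^2$. Hence $|\int_0^\tau F|\ge\tau^2-\delta\ge\tau^2/2$. From $F'=-\psi'F$ we get
$$
\Big|\psi'(0)\int_0^\tau F\Big|\le|F(0)-F(\tau)|+\sigma\tau^2\le3 .
$$
So $|\psi'(0)|\le24e^{2k}$, and by Lemma \ref{L2}, $|\psi'(z)|\le e^{52k}$ for $|z|\le50k$.

\emph{Step 3: $F_1$ almost solves the equation of $F$.} Consider the entire function
$$
G(z)=F_1(z)-F(0)+\int_0^z\psi'F_1 .
$$
For $|z|\le50k$ we have $|G(z)|\le e^{57k}$. For real $s$ we have $G(s)=-F_2(s)-\int_0^s\psi'F_2$, so $|G|\le\delta e^{57k}$ on $W$. Apply Lemma \ref{L5} to $g=e^{-57k}G$ and any $|z_0|\le4k$. The exceptional discs cannot cover $W$, and therefore
$$
|G(z_0)|\le e^{57k}\delta^{1/10}=e^{-51k}.
$$
By Cauchy's estimate $|G'|\le e^{-51k}$ for $|z|\le3k$.

Choose a circle $|z|=r$, $2k<r<3k$, which misses the discs in \eqref{minmod}. On this circle
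\begin{equation}\label{logder}
\big|F_1'/F_1+\psi'\big|=|G'/F_1|\le e^{-k}.
\end{equation}
The integral of $\psi'$ over the circle vanishes. By the argument principle, the number of zeros of $F_1$ inside is at most $re^{-k}<1$. So there are none, and \eqref{logder} holds in the whole disc by the maximum principle.

\emph{Step 4: the contradiction.} The function $w=k/8-\log|F_1|$ is harmonic and nonnegative for $|z|\le2k$, and $w(0)\le k/8+L+1\le3k/16$. Differentiating its Poisson integral, we get for $|z|\le k$
$$
|F_1'(z)/F_1(z)|=|\nabla w(z)|\le\frac{4k}{(2k-|z|)^2}\,w(0)\le\frac34 .
$$
By \eqref{logder}, $|\psi'(z)|<1$ for all $|z|\le k$. This is impossible, since $k>\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $J$ and $S$ for the two terms of $U_t(K)$, and put $m=t\nu(K^c)$. It is enough to prove that
$$
p^*_{at}(4aK)\le C(J+S)\qquad\text{and}\qquad J+S\le Cp_t^*(K/16).
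$$

The open sets $\{|u\cdot x|>3a\}$, $u\in K^\circ$, cover $(4aK)^c$, and countably many of them suffice. Lemma \ref{L4} at time $at$, with $\beta=\Lambda=a$, shows that on $(4aK)^c$ the measure $P^K_{at}$ has a density bounded by $2S$. Next, comparison of Fourier transforms gives
$$
P_{at}-P^K_{at}=\int_0^{at}P_s^K*\nu_K*P_{at-s}\,ds .
$$
For $s\le t$ we split off the factor $P_t$ from $P_{at-s}$. For $s>t$ we split off $P_t^K\le P_t$ from $P_s^K$. The remaining factors have mass $e^{-sm/t}$ and $e^{-(s-t)m/t}$, respectively. Hence
$$
\|P_{at}-P^K_{at}\|_\infty\le t\min\{a,2/m\}\,\|\nu_K*P_t\|_\infty\le(a+2)J,
$$
which proves the first inequality.

Now let $p^*=p_t^*(K/16)$ be finite. The measure $\mu$ of Lemma \ref{L6} has mass at most $1$ and density at most $p^*$. By Plancherel's theorem $(2\pi)^{-d}\int|\hat\mu|^2\le p^*$. Integrating Lemma \ref{L6} over $\xi$ gives $cS\le6p^*$.

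To bound $J$ we use \eqref{series}. Let $n_0=\lfloor2m\rfloor+1$ and $P'=\sum_{n<n_0}\pi_n$. The measure $t\nu_K*(\ind_{K/2}P')$ is carried by $(K/2)^c$ and is dominated by $n_0P_t$. The measure $t\nu_K*(\ind_{(K/2)^c}P')$ has density at most $mp^*$. So $\|t\nu_K*P'\|_\infty\le(n_0+m)p^*$. For $n\ge n_0$,
$$
\|t\nu_K*\pi_n\|_\infty\le\frac mn\|t\nu_K*\pi_{n-1}\|_\infty\le\frac12\|t\nu_K*\pi_{n-1}\|_\infty .
$$
Summing, we get $\|t\nu_K*P_t\|_\infty\le2(n_0+m)p^*$. Thus $J\le6p^*$.
\end{proof}

In the rest of this section \eqref{F} holds and $\ell=t\Re\Phi$. A change of $b$ only translates $P_t$, so we assume that $b_h=0$. We have
\begin{equation}\label{dec}
P_t=\tilde P_t^r*\bar P_t^r*\delta_{tb_r},
\end{equation}
where $\tilde P_t^r$ has Fourier transform $e^{-t\tilde\Phi_r}$ and $\bar P_t^r$ is the compound Poisson law with L\'evy measure $t\bar\nu_r$. Since $\Re\tilde\Phi_r\ge\Re\Phi-2H(r)$ on $\Rd$, the measure $\tilde P_t^r$ has a continuous density $\tilde p_t^r$. Part (i) of the next lemma is a variant of \cite[Lemma 2]{Kn}. Part (iii) is an inequality of Esseen's type \cite{E}.

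\begin{lemma}\label{L7}
{\rm(i)} For $r>0$ and $x\in\Rd$, $\ \tilde p_t^r(x)\le Mh^{-d}\exp\big(-|x|/r+(8+1/\varepsilon)tH(r)\big)$.

{\rm(ii)} For every finite measure $\mu$, $\ \|\mu*P_t\|_\infty\le Ch^{-d}Q(\mu)$.

{\rm(iii)} If $\lambda$ is a signed measure, $|\lambda|\le\mu$ and $\mu(\Rd)\le1$, then
$$
\int e^{-(1-\varepsilon/2)\ell(\xi)}|\hat\lambda(\xi)|^2\,d\xi\le Ch^{-d}Q(\mu).
$$
\end{lemma}

\begin{proof}
For $|\omega|=1$ the Fourier transform of $e^{\omega\cdot x/r}\tilde p_t^r(x)$ is $e^{-t\tilde\Phi_r(\xi-i\omega/r)}$, see \cite[Theorem 25.17]{Sato}. By Lemma \ref{L1},
$$
t\Re\tilde\Phi_r(\xi-i\omega/r)\ge\ell-2\sqrt{tH(r)\ell}-8tH(r)\ge(1-\varepsilon)\ell-(8+1/\varepsilon)tH(r).
$$
Fourier inversion and \eqref{F} give (i). In particular $\tilde p_t^h(x)\le Ch^{-d}e^{-|x|/h}$. Summing over a grid of cubes of diameter $h$, we get $\mu*\tilde p_t^h\le Ch^{-d}Q(\mu)$. With \eqref{dec} this gives (ii).

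About the number $h$ we have used only \eqref{F} and $tH(h)\le\kappa$. Both hold, with $\varepsilon/2$ in place of $\varepsilon$, for the process with exponent $(1-\varepsilon/2)\Re\Phi$. So (ii) applies to the density $g$ of that process at time $t$. The integral in (iii) equals $(2\pi)^d\iint g(x-y)\lambda(dx)\lambda(dy)$, which is at most $(2\pi)^d\sup(\mu*g)$.
\end{proof}

A ball of radius $nh$ can be covered by $(3n)^d$ balls of radius $h$. Hence, for every finite measure $\mu$,
\begin{equation}\label{Qlow}
Q(\mu^{*n})\ge(3n)^{-d}Q(\mu)^n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $E=E_t(R)$. We show that $\bar p_t(CR)\le Ch^{-d}E$ and $\bar p_t(cR)\ge ch^{-d}E$.

\emph{Upper bound.} We may assume that $R\ge h$, so that $N\ge2$. Let $K=B(0,R)$. By \eqref{series}, $P_t-P_t^K\le t\bar\nu_R*P_t$. By Lemma \ref{L7}(ii) the latter measure has density at most $Ch^{-d}Q(\mu_1)\le Ch^{-d}E$.

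To $P_t^K$ we apply Lemma \ref{L4} with
$$
u=\omega/R,\quad|\omega|=1,\qquad\Lambda=32/\varepsilon,\qquad\beta=2\sqrt{\kappa\Lambda}+22\kappa .
$$
As $t\Re\Phi_K\ge\ell-\kappa$, we need only show that $\int e^{-\ell-\Lambda\rho}\le Ch^{-d}E$. For $n=1,2,4,\dots$ put $D_n=\{\xi:\rho(\xi)\le n,\ \ell(\xi)\le\Lambda n\}$. These sets cover $\{\rho<\infty\}$, and $\varepsilon\ell/2+\Lambda\rho\ge8n$ outside $D_{n/2}$. It is therefore enough to prove that
\begin{equation}\label{Dn}
\int_{D_n}e^{-(1-\varepsilon/2)\ell}\,d\xi\le Ce^{7n}h^{-d}E .
\end{equation}

Below $m$ runs over $2,4,\dots,n$. Note that $\sum m\le2n$ and $(m/n)^m\ge e^{-n}$. If $n\ge N$, then $E\ge2^{-n}$. If $n<N$ and $Q(\mu_m)\ge m/n$ for some $m$, then $E\ge(3n)^{-d}e^{-n}$ by \eqref{Qlow}. In both cases \eqref{Dn} follows from \eqref{F}. So assume that $n<N$ and that $Q(\mu_m)<m/n$ for all $m$.

Let $r=R/n$ and
$$
w_m(y)=\frac{m\,\omega\cdot y}{2R}\,\ind_{R/m\le|y|<2R/m},\qquad|w_m|\le1 .
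$$
Then
$$
t\partial_z\Phi_K(\xi+zu)=t\partial_z\tilde\Phi_r(\xi+zu)-itu\cdot b_r-4i\kappa\sum_m\int w_me^{2izw_m/m}e^{i\xi\cdot y}\mu_m(dy).
$$
For $\xi\in D_n$ there is $|z|\le n$ at which the left side has modulus at least $\beta$. By Lemma \ref{L1} and $tH(r)\le\kappa n$, the first term on the right is at most $2\sqrt{\kappa\Lambda}+6\kappa$ in modulus. For the second term recall that $b_h=0$. It is at most $\kappa$ if $r\ge h$, and at most $4\kappa\sum_m\mu_m(B(0,h))\le8\kappa$ if $r<h$. So the sum over $m$ has modulus at least $2$, and one of its terms has modulus at least $m/n$.

Put $\lambda_{m,j}=w_m^{j+1}\mu_m$ and $q_{m,j}=e^{-2n/m}(2n/m)^j/j!$, so that $\sum_{j\ge0}q_{m,j}=1$. Expanding the exponential in that term, we get
$$
\sum_jq_{m,j}|\hat\lambda_{m,j}(\xi)|\ge\frac mn\,e^{-2n/m}.
$$
By Jensen's inequality,
$$
\sum_m\sum_jq_{m,j}|\hat\lambda_{m,j}(\xi)|^{2m}\ge e^{-6n},\qquad\xi\in D_n .
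$$
Multiply by $e^{-(1-\varepsilon/2)\ell}$ and integrate. Lemma \ref{L7}(iii), with $\lambda=\lambda_{m,j}^{*m}$ and $\mu=\mu_m^{*m}$, gives \eqref{Dn}.

\emph{Lower bound.} Let $X'$ be infinitely divisible, with matrix $tA$ and L\'evy measure at most $t\nu$. It has no jumps of length at least $h$ with probability at least $e^{-\kappa}$. Its remaining part has total variance at most $2d\kappa h^2$. By Chebyshev's inequality, with $c_1=2\sqrt{d\kappa}$,
\begin{equation}\label{loc}
\PP\big(X'\in B(x_0,c_1h)\big)\ge e^{-\kappa}/2\quad\text{for some }x_0 .
\end{equation}
For $X'=X_t$ we can take $x_0=0$. Since $p_t\le Mh^{-d}$, half of this probability lies outside $B(0,ch)$. So $\bar p_t(ch)\ge ch^{-d}$. As $E\le1$, this settles the case $R\le R_0h$ for any fixed $R_0$. Let now $R\ge R_0h$, with $R_0=R_0(d)$ large.

Fix $n<N$. Divide $\Rd\setminus\{0\}$ into $q=q(d)$ cones $V_i$ such that $y\cdot\omega_i\ge|y|/2$ on $V_i$, for some unit vectors $\omega_i$. Let
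$$
\eta=\frac{\log2}{\log(2eq)},\qquad n'=\lceil\eta n\rceil,\qquad k=\lceil n'/q\rceil .
$$
The measure $\mu_n^{*n'}$ is a sum of $q^{n'}$ convolutions, in each of which some cone occurs at least $k$ times. By \eqref{N}, one of the measures $\mu=\ind_{V_i}\mu_n$ satisfies
$$
Q(\mu_n^{*n})\le2^{n'-n}q^{n'}Q(\mu^{*k})\le2eq\,e^{-k}Q(\mu^{*k}).
$$
We may assume that $\mu\ne0$. Choose $y_0$ with $\mu^{*k}(B(y_0,h))\ge Q(\mu^{*k})/2$. Then $|y_0|\ge kR/(2n)-h\ge\eta R/(2q)-h$.

Since $k\mu\le t\nu$, we can write $X_t=X'+Y$ with independent summands, where $Y$ is compound Poisson with L\'evy measure $k\mu$. The law of $Y$ dominates both $e^{-k}\delta_0$ and $e^{-k}\mu^{*k}$. By \eqref{loc}, each of the balls of radius $(c_1+1)h$ about $x_0$ and $x_0+y_0$ has $P_t$-measure at least $ce^{-k}Q(\mu^{*k})$. One of the two centres has modulus at least $|y_0|/2$. For large $R_0$ this gives $\bar p_t(cR)\ge ch^{-d}Q(\mu_n^{*n})$.

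It remains to treat $2^{-N}$ when $2\le N<\infty$. Let $r=R/N$. Removing $\bar\nu_h$ from $\nu$ lowers $tH(r)$ by at most $\kappa\le\kappa N/2$. By \eqref{HP}, applied to $\tilde\Phi_h$, there is $|\xi|\le1/r$ with $t\Re\tilde\Phi_h(\xi)\ge N/2$. Let $Y_1,Y_2$ be independent with law $\tilde P_t^h$, and now let $k=\lceil N/6\rceil$. In law, $\xi\cdot(Y_1-Y_2)$ is a sum of $k$ independent copies of a symmetric variable $Z$ with $\EE\cos Z\le e^{-1}$. We have
$$
1-e^{-1}\le\EE(1-\cos Z)\le\tfrac18+4\PP(Z>\tfrac12),
$$
so $\PP(Z>1/2)\ge1/8$. Consequently
$$
\PP(|Y_1|\ge R/24)\ge\tfrac12\PP\big(\xi\cdot(Y_1-Y_2)>k/2\big)\ge\tfrac12\,8^{-k}\ge\tfrac1{16}\,2^{-N/2}.
$$
By \eqref{dec}, $\tilde p_t^h\le e^\kappa p_t$. By Lemma \ref{L7}(i), the probability on the left is therefore at most
$$
\big(e^\kappa\bar p_t(R/24)\big)^{1/2}\int(\tilde p_t^h)^{1/2}\,dx\le C\big(h^d\bar p_t(R/24)\big)^{1/2}.
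$$
Thus $\bar p_t(R/24)\ge ch^{-d}2^{-N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The second inequality follows from \eqref{N}, and the counterexample is given in Section \ref{S4}. We have to prove that
\begin{equation}\label{goal}
\bar p_t(R)\le Ch^{-d}\big(th^\gamma f(\theta R)+2^{-N(t,cR)}\big).
\end{equation}
If $tH(s)\le\kappa$, then $\ell\le2\kappa$ on $B(0,1/s)$, and \eqref{F} forces $s\ge c_2h$ with a constant $c_2>0$. So $N(t,s)=1$ for $s<c_2h$. Since $c$ may be decreased, it suffices to prove \eqref{goal} for $R\ge R_0h$ with a large constant $R_0$.

We may assume that $M_2\ge1$ and $f(\theta R)<\infty$. Write $T_ys=\max\{s-|y|/2,|y|/2\}$. By \eqref{A2}, \eqref{HP} and the continuity of $\Psi$,
\begin{equation}\label{A2'}
\int f(T_ys)\,\bar\nu_r(dy)\le2M_2H(r)f(s),\qquad s,r>0 .
\end{equation}
Let $\delta=(1-2\theta)/3$, and fix $L\in\mathbb N$ with $2^{1-L}\log(24M_2)\le\delta/2$. A small constant $\eta>0$ will be chosen below, and we take $R_0>\kappa/\eta$.

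\emph{Step 1: the truncation level.} Put $r_j=2^{-j}h$ and $v_j=r_jtH(r_j)$. Then $v_0<\eta R$ and $v_j\le2v_{j-1}$. Call an index $j\ge1$ heavy if $\nu(r_j\le|y|<h)>H(r_j)/6$. We always have $H(r_j)\ge4H(r_{j-1})-3\bar\nu_{r_j}(\Rd)$. If $j$ is not heavy, this gives
$$
v_{j-1}\le\tfrac34v_j+\tfrac32\kappa r_j .
$$
Summing, we see that $v_0+\dots+v_i\le4v_i+6\kappa h$ if none of $1,\dots,i$ is heavy.

Let $J_0\le\infty$ be the first $j$ such that $v_j\ge\eta R$ or $j-L$ is heavy. For every finite $J\le J_0$ we have $v_0,\dots,v_J\le2\eta R$, and hence
\begin{equation}\label{sumv}
v_0+\dots+v_J\le(2L+16)\eta R .
\end{equation}
Fix such a $J$ and put $r=r_J$.

\emph{Step 2: the estimate}
\begin{equation}\label{step2}
\bar p_t(R)\le Ch^{-d}\big(th^\gamma f(\theta R)+e^{-\delta R/(2r)}\big).
\end{equation}
Consider the shells $S_0=\{|y|\ge h\}$ and $S_j=\{r_j\le|y|<2r_j\}$, $1\le j\le J$. Put $\lambda_j=2M_2tH(r_j)$, $m_0=0$ and $m_j=e\lambda_j+j$ for $j\ge1$. Call $S_j$ crowded if more than $m_j$ jumps up to time $t$ belong to it. The jumps in the shells which are not crowded have total length at most $4eM_2\sum_{j\le J}v_j+4h$. Also $t|b_r|\le2\sum_{j\le J}v_j$. By \eqref{sumv} we can fix $\eta$ so that both bounds are at most $\delta R$, and so that
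$$
(8+1/\varepsilon)tH(r)=(8+1/\varepsilon)v_J/r\le\delta R/(2r).
$$

Let $\Omega$ be the event that the jumps in the crowded shells have total length at least $2\theta R$. Outside $\Omega$, the sum of $tb_r$ and of all jumps of length at least $r$ has modulus at most $(1-\delta)R$. By \eqref{dec} and Lemma \ref{L7}(i), the measure $\PP(X_t\in\cdot\,,\Omega^c)$ has density at most $Mh^{-d}e^{-\delta R/(2r)}$ on $\{|x|\ge R\}$.

On $\Omega$ we specify the crowded shells and the jumps in them. The law of $X_t$ restricted to the event of no jumps in these shells is at most $P_t$. Therefore
$$
\PP(X_t\in\cdot\,,\Omega)\le\sum_{(n_j)}\ \prod_j\frac{t^{n_j}}{n_j!}\int\ind_{\sum|y_i|\ge2\theta R}\ \delta_{\sum y_i}*P_t\ \prod_i\nu(dy_i).
$$
Here $n_j$ of the variables range over $S_j$, each $n_j$ is zero or exceeds $m_j$, and not all $n_j$ vanish. Let $j_0$ be the first index with $n_{j_0}>0$. The longest variable is one of the $n_{j_0}$ variables in $S_{j_0}$. If the others are $y_1,\dots,y_k$, then its length is at least
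$$
\max\Big\{2\theta R-\sum_{i\le k}|y_i|,\ \max_{i\le k}|y_i|\Big\}\ge T_{y_k}\cdots T_{y_1}(\theta R).
$$
Integrate over the longest variable first. By Lemma \ref{L7}(ii) and \eqref{A1}, $\|\bar\nu_s*P_t\|_\infty\le Ch^{\gamma-d}f(s)$ for $s>0$. Then integrate over $y_k,\dots,y_1$ in turn, using \eqref{A2'}. We find that the density of $\PP(X_t\in\cdot\,,\Omega)$ is at most
$$
Cth^{\gamma-d}f(\theta R)\sum_{j_0}\ \sum_{n>m_{j_0}}\frac{\lambda_{j_0}^{n-1}}{(n-1)!}\ \prod_{j>j_0}\Big(1+\sum_{l>m_j}\frac{\lambda_j^l}{l!}\Big).
$$
Since $\sum_{l>m}\lambda^l/l!\le e^{e\lambda-m}$, the product is at most $\prod_{j\ge1}(1+e^{-j})$. The sum over $n$ is at most $e^{1-j_0}$ for $j_0\ge1$, and at most $e^{2M_2\kappa}$ for $j_0=0$. This proves \eqref{step2}.

\emph{Step 3: the remainder.} If $J_0=\infty$, let $J\to\infty$ in \eqref{step2}. Otherwise take $J=J_0$. There are two cases.

Suppose that $v_J\ge\eta R$. Let $c<\min\{\eta/(2\kappa),\delta/4\}$ and $R_0\ge1/c$, and put $n=\lceil cR/r\rceil\le2cR/r$. Then $tH(cR/n)\ge tH(r)\ge\eta R/r>\kappa n$. Hence $N(t,cR)\le n\le\delta R/(2r)$, and \eqref{goal} follows.

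Suppose that $J-L$ is heavy, and put $s=2^Lr$. Choose $s'\in[s,h)$ such that each of the sets $\{s\le|y|\le s'\}$ and $\{s'\le|y|<h\}$ has $\nu$-measure at least $H(s)/12\ge1/(24t)$. By \eqref{A1} for the second set, $1\le Cth^\gamma f(s')$. By \eqref{A2'} for the first set, $f(v-s/2)\le24M_2f(v)$ for all $v\ge s'$. Iterating from $v=R$ gives
$$
f(s')\le(24M_2)^{2R/s}f(R)\le e^{\delta R/(2r)}f(R).
$$
Thus $e^{-\delta R/(2r)}\le Cth^\gamma f(R)$, and \eqref{goal} follows again.
\end{proof}

\section{Examples}\label{S4}

Brownian motion illustrates the meaning of $\rho_t$. For $\Phi(\xi)=|\xi|^2$, $K=B(0,R)$ and $u=\omega/R$ with $|\omega|=1$, we have
$$
\rho_t(\xi,u)=\big(R^2/(2t)-R|\xi\cdot\omega|\big)_+ .
$$
The minimum of $t|\xi|^2+\rho_t(\xi,u)$ is the Gaussian exponent $R^2/(4t)$.

We next consider L\'evy measures whose tails decay at least like some power. Let $E'_t(R)$ be defined as $E_t(R)$, with $Q(\mu_n^{*n})$ replaced by
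$$
Q(\mu_n)^n=\Big(\frac t{2\kappa n}\,\sup_x\nu\big(B(x,h)\setminus B(0,R/n)\big)\Big)^n .
$$

\begin{corollary}\label{C}
Assume \eqref{F}, and suppose that $t\bar\nu_{\lambda h}(\Rd)\le M'\lambda^{-\alpha}$ for some $\alpha,M'>0$ and all $\lambda\ge1$. Then Theorem \ref{T2} holds with $E'_t$ in place of $E_t$, and $C$ depends also on $\alpha,M'$. The tail condition is automatic if \eqref{F} holds, with the same constants, at all times $s\ge t$.
\end{corollary}

\begin{proof}
Let $R\ge h$, $n<N$, $0<\eta\le1$ and $k=\lceil\eta n\rceil$. The measure $\mu_n$ has mass at most $1/2$ and is dominated by $\frac t{2\kappa k}\bar\nu_{\eta R/k}$. Whether or not $k<N(t,\eta R)$, it follows that
$$
Q(\mu_n^{*k})\le E_t(\eta R),\qquad Q(\mu_n)^k\le E'_t(\eta R).
$$
Both right sides also dominate $2^{-N}$. For $\eta=1/2$, \eqref{Qlow} gives $Q(\mu_n)^n\le2^{k-n}(3k)^dQ(\mu_n^{*k})$. Hence $E'_t(R)\le CE_t(R/2)$.

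Conversely, $\mu_n(\Rd)\le(3\lambda)^dQ(\mu_n)+M'\lambda^{-\alpha}$ for $\lambda\ge1$. So $\mu_n(\Rd)\le c_3Q(\mu_n)^\tau$, where $\tau=\alpha/(d+\alpha)$ and $c_3=3^d+M'$. Choose $\eta\le\tau/2$ with $(2c_3)^{\eta/\tau}\le2$, and put $j=(k-1)/\tau\le n-1$. Then
$$
Q(\mu_n^{*n})\le Q(\mu_n)\,\mu_n(\Rd)^{n-1}\le2^{1-n}(2c_3)^jQ(\mu_n)^k\le2Q(\mu_n)^k .
$$
Hence $E_t(R)\le3E'_t(\eta R)$, and the first assertion follows.

For the second, restrict the integral in \eqref{F} at time $2s$ to $|\xi|\le1/h(s)$. This gives $h(2s)\le c_4h(s)$ for $s\ge t$, with a constant $c_4>1$. Therefore $tH(c_4^{\,i}h(t))\le\kappa2^{-i}$ for $i=0,1,\dots$
\end{proof}

In the last two examples $d=1$, $A=0$, $b=0$ and $\nu_0(dy)=y^{-2}\ind_{|y|<1}\,dy$.

The first shows that the tail condition in Corollary \ref{C} cannot be dropped. Let $y_k=2^{2^k}$, let $\lambda_k$ be the uniform distribution on $\{y_k\le|y|\le2y_k\}$, and put $\nu=\nu_0+\sum_{k\ge1}2^{-k}\lambda_k$. Condition \eqref{F} holds at $t=1$. For $R=4y_k$ we have $Q(\mu_1)\le Cy_k^{-2}$, and $Q(\mu_n)\le C/y_k$ for $n\le\sqrt{y_k}$. With \eqref{N} this gives $E'_1(4y_k)\le Cy_k^{-2}$. On the other hand, $n$ positive jumps from $\lambda_k$ show that
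$$
\bar p_1(ny_k-1)\ge c(n)\,2^{-kn}/y_k .
$$
For every fixed $n$ this is of larger order than $y_k^{-2}$ as $k\to\infty$.

We finish with the counterexample for $\theta=1/2$ in Theorem \ref{T3}. For a new sequence $y_k\ge1$ let
$$
\nu=\nu_0+\sum_{k\ge1}y_k^{-2}e^{-k^2}(\delta_{y_k}+\delta_{-y_k}),\qquad g_k(s)=y_k^{-2}\exp\big(-k^2\max\{1,2s/y_k-1\}\big).
$$
Put $g=\sum g_k$, $f(s)=(1\vee s^{-1})g(s)$ and $\gamma=0$. Let $p_t^0$ be the density corresponding to $\nu_0$. By Fourier inversion and dominated convergence, $yp^0_{y^2}(yw)\to(4\pi)^{-1/2}e^{-w^2/4}$ uniformly in $w$ as $y\to\infty$. We choose the $y_k$ inductively, so large that $y_{k+1}\ge e^{k^5+1}y_k$ and
$$
\sum_{j<k}g_j\le g_k\ \text{ on }[y_k/2,\infty),\qquad y_kp^0_{y_k^2}(y_kw)\ge\tfrac14e^{-w^2/4}\ \text{ for }|w|\le k^2+2 .
$$
The condition on $g_k$ can be met because $g_k(s)\ge y_k^{-2}e^{-2k^2s/y_k}$ on that half-line, while the earlier $g_j$ decay at fixed exponential rates.

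The exponent $\Phi(\xi)$ is comparable with $\xi^2\wedge|\xi|$. So \eqref{A3} holds for all $t>0$, and $h(t)$ is comparable with $\sqrt t$ for $t\ge1$. We have $\bar\nu_s(\R)\le Cf(s)$, which is \eqref{A1}. The function $\log g_j$ is Lipschitz with constant $2j^2/y_j\le2$, and this constant decreases with $j$. Hence $g(T_ys)\le eg(s)$ for $|y|<1$, and
$$
g(T_{y_k}s)\le2\sum_{j\ge k}g_j(T_{y_k}s)\le2e^{k^2}g(s).
$$
Since $T_ys\ge s/2$, the left side of \eqref{A2} is at most
$$
Cf(s)\Big(\nu_0(|y|>r)+\sum_{y_k>r}y_k^{-2}\Big)\le Cf(s)(r^{-1}\wedge r^{-2})\le Cf(s)\Psi(1/r).
$$
Thus \eqref{A1}--\eqref{A3} hold.

Now take $t=y_k^2$, $x=k^3y_k$ and $n=k^3-k^2$, with $k\ge2$. With probability at least $e^{-2}e^{-k^2n}/n!$ there are exactly $n$ jumps equal to $y_k$ and none equal to $-y_k$. The sum of the jumps $\pm y_j$, $j\ne k$, has variance at most $t$. So its modulus is at most $2y_k$ with probability at least $3/4$. The remaining distance is covered by $p_t^0$, and we obtain
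$$
y_kp_t(x)\ge\frac c{n!}\exp\big(-k^2n-(k^2+2)^2/4\big)=\exp\big(-k^5+(\tfrac34+o(1))k^4\big).
$$
However, $tf(x/2)\le4e^{-k^5+k^2}$, and $x^2/h(t)^2$ is comparable with $k^6$. So for $\theta=1/2$ the bounds of Theorem \ref{T3} fail as $k\to\infty$, whatever the constants $c$ and $C$.

\end{document}
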